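\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{notation}[definition]{Notation}
\newtheorem{hypothesis}[definition]{Hypothesis}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\setlist[enumerate,2]{label=(\alph*),font=\upshape}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
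\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\wt}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the classification of modules with few Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite group of $p$-rank $m\geq 2$ with a strongly $p$-embedded subgroup. Grazian, Lynd, Parker, Semeraro and van Beek have listed the composition factors of the faithful $\FF_pX$-modules on which some element of order $p$ has at most $m$ non-trivial Jordan blocks. We give a short proof of their theorem, which needs no cohomology and no new machine computation. One case must be added to their list: the group $2^8{:}\Ree(3)$ acting monomially on $\FF_3^9$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. A proper subgroup $H$ of a finite group $X$ is called \emph{strongly $p$-embedded} when $p$ divides $|H|$ and, for $g\notin H$, does not divide $|H\cap H^g|$. Most examples are Borel subgroups of rank $1$ groups of Lie type in characteristic $p$. We denote the $p$-rank of $X$ by $m_p(X)$.

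\begin{definition}
Let an element $x$ of order $p$ act on a vector space $V$ of characteristic $p$. We write $k(V)$ for the number of Jordan blocks of $x$ on $V$ of size at least $2$. In the language of \cite{GLPSB}, $x$ is $k(V)$-active on $V$.
\end{definition}

Modules with $k(V)=1$ have been studied for algebraic groups in \cite{Sup,TZ} and for finite groups in \cite{COS,Cra}. Bounds on $k(V)$ also occur in Oliver's work on fusion systems \cite{Oli}. With that application in view, Grazian, Lynd, Parker, Semeraro and van Beek \cite[Theorem 1.2]{GLPSB} described the faithful modules with $k(V)\leq m_p(X)$ for groups with a strongly $p$-embedded subgroup. Theirs is the only proof known to us, and our purpose is to give a much shorter one. As printed, their statement is false, because it omits the following example.

\begin{example}\label{ex}
The group $\Ree(3)=\PSL_2(8){:}3$ permutes the nine points of the projective line over $\FF_8$, and hence the coordinates of $\FF_3^9$. Let $\Gamma=2^8{:}\Ree(3)$ be generated by these permutations and the sign changes of determinant $1$. Then $\Gamma=O^{3'}(\Gamma)$ and $m_3(\Gamma)=2$, and the preimage of a Sylow $3$-normalizer of $\Ree(3)$ is strongly $3$-embedded in $\Gamma$. The field automorphism $x$ fixes $0$, $1$, $\infty$ and has two $3$-cycles, so $k(\FF_3^9)=2$.
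\end{example}

This group does appear in \cite[Theorem 1.4(vi)(a)]{GLPSB}, but it is overlooked in the last paragraph of the proof of \cite[Lemma 4.2]{GLPSB}. We show that it is the only omission.

We name the other modules which occur. For $0\leq i<p$, let $V_i$ be the $i$th symmetric power of the $2$-dimensional $\FF_{p^m}\SL_2(p^m)$-module. Let $M$ be the $3$-dimensional $\FF_{p^{2n}}\SU_3(p^n)$-module. The \emph{natural module} for $\Ree(3^n)$ is its $7$-dimensional module over $\FF_{3^n}$, regarded over $\FF_3$. The \emph{natural module} for $\Alt(2p)$ is the $(2p-2)$-dimensional composition factor of the permutation module over $\FF_p$.

Cases (i)--(vii) of the next theorem are those of \cite[Theorem 1.2]{GLPSB}.

\begin{theorem}\label{main}
Suppose that $X=O^{p'}(X)$ has a strongly $p$-embedded subgroup and that $m:=m_p(X)\geq 2$. Let $V$ be a faithful $\FF_pX$-module, $W$ a non-trivial composition factor of $V$, and $x\in X$ an element of order $p$ with $k(V)\leq m$. Then one of the following holds.
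\begin{enumerate}
\item $X\cong\SL_2(p^m)$ or $\PSL_2(p^m)$, and $W$ is an irreducible summand of $Y|_{\FF_p}$ for a module $Y$ below, where $\sigma$ generates $\mathrm{Aut}(\FF_{p^m})$.
\[
\begin{array}{clll}
 & Y & \text{conditions} & \dim_{\FF_p}W\\ \hline
\mathrm{(a)} & V_i & 1\leq i\leq p-1 & (i+1)m\\
\mathrm{(b)} & V_1\otimes V_1^{\sigma^j} & p\geq3,\ 0<j<m,\ j\neq m/2 & 4m\\
\mathrm{(c)} & V_1\otimes V_1^{\sigma^{m/2}} & 2\mid m & 2m\\
\mathrm{(d)} & V_1\otimes V_1^{\tau}\otimes V_1^{\tau^2} & p\geq3,\ 3\mid m,\ \tau=\sigma^{m/3} & 8m/3\\
\mathrm{(e)} & V_1\otimes V_1^{\tau}\otimes V_1^{\tau^2}\otimes V_1^{\tau^3} & p\geq5,\ 4\mid m,\ \tau=\sigma^{m/4} & 4m\\
\mathrm{(f)} & V_2\otimes V_2^{\sigma^{m/2}} & p\geq5,\ 2\mid m & 9m/2
\end{array}
\]
\item $p$ is odd, $m=2n$, $X/Z(X)\cong\PSU_3(p^n)$, $W=[V,X]/C_{[V,X]}(X)$, and either
\begin{enumerate}
\item $W=M|_{\FF_p}$, of dimension $6n$;
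\item $p=3$, $x$ is not $p$-central and $W$ is a $7n$-dimensional factor of $(M\otimes M^*)|_{\FF_p}$;
\item $p\geq5$, $x$ is not $p$-central and $W$ is an $8n$-dimensional factor of $(M\otimes M^*)|_{\FF_p}$; or
\item $p\geq5$, $x$ is not $p$-central and $W=\Sym^2(M)|_{\FF_p}$, of dimension $12n$.
\end{enumerate}
\item $p=3$, $m=2n$, $X\cong\Ree(3^n)$, $x$ is not $3$-central and $W=[V,X]/C_{[V,X]}(X)$ is the natural module.
\item $p=3$, $m=2$, $X\cong\mathrm{M}_{11}$ and $W=[V,X]/C_{[V,X]}(X)$ is the $5$-dimensional code or cocode module.
\item $p=3$, $m=2$, $X\cong2{\cdot}\PSL_3(4)$ and $W=[V,X]$ has dimension $6$.
\item $p=3$, $m=2$, $X\cong4{\cdot}\PSL_3(4)$ and $W=[V,X]$ has dimension $8$.
\item $p$ is odd, $m=2$, $X/O_{p'}(X)\cong\Alt(2p)$, and some $L\leq X$ contains $x$ and a Sylow $p$-subgroup of $X$, where $L\cong\Alt(2p)$, or $p=3$ and $L\cong\SL_2(9)$, or $p=5$ and $L\cong2{\cdot}\Alt(10)$.
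\item $p=3$, $m=2$, $x$ is not $3$-central, and $X$ and $W=[V,X]$ are as in Example~\ref{ex}.
\end{enumerate}
In case \textup{(vii)}, the non-trivial composition factors of $V|_L$ are given by \textup{(i)} if $p=3$. If $p\geq5$, they are natural when $L\cong\Alt(2p)$, and faithful of dimension $8$ when $L\cong2{\cdot}\Alt(10)$. Moreover, if $p\geq5$, then $[V,L]/C_{[V,L]}(L)$ is irreducible unless $L\cong\Alt(2p)$ and $x$ is a $p$-cycle.
\end{theorem}

The proof in \cite{GLPSB} turns the hypothesis into a bound on dimension, and then classifies all irreducible modules of dimension at most $4m(p-1)$. That step requires second cohomology groups, maximal subgroups of classical groups and \textsc{Magma}. We instead carry the number $k(V)$ through the Clifford theory, and need only the following result.

\begin{theorem}\label{clifford}
Let $G$ be a finite group with $G/R$ in Table~\ref{tab}, where $R=O_{p'}(G)$. Assume that $R$ is solvable, non-central and contained in $O^{p'}(O^p(G))$. Let $W$ be a faithful irreducible $\FF_pG$-module with $k(W)\leq m_p(G)$ for some $x\in G$ of order $p$. Then $R\not\leq\Phi(G)$, and either $G/R\cong\Alt(2p)$, or $G$ and $W$ are as in Example~\ref{ex}.
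\end{theorem}

Two Frattini arguments then deal with an arbitrary $O_{p'}(X)$. There are two further savings for the unitary groups. A count of weights replaces the decomposition of tensor products of symmetric powers, and a comparison of the two ends of a Jordan block replaces the calculation of module extensions.

Several ideas are borrowed. The division into a reduction and a case analysis, the use of generation by conjugates, and the use of Steinberg's theorem together with the field of definition all follow \cite{GLPSB}, although we use no result of that paper. Minimal supplements were applied to representations in this way by Feit and Tits \cite{FT}, and Lemma~\ref{HH} is due to Hall and Higman \cite{HH}. The case of one block in Lemma~\ref{sl3} is known from \cite{TZ,Cra}, and the modules of a Sylow normalizer are used to count blocks in \cite{COS,Cra}. The classification of the finite simple groups enters through Proposition~\ref{list}. Some of the published data which we quote were obtained by computer.

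Section~\ref{sec2} records those data, and Section~\ref{sec3} proves Theorem~\ref{clifford}. Section~\ref{sec4} reduces Theorem~\ref{main} to the groups of Lie type in characteristic $p$, which occupy the last three sections. Appendix~\ref{app} contains the facts about tensor products that we use.

\begin{notation*}
Modules are finite-dimensional left modules, and $\KK$ is an algebraic closure of $\FF_p$. We write $J_d$ for a Jordan block of $x$ of size $d$, and $sJ_d$ for a direct sum of $s$ such blocks. An element is $p$-central if it lies in the center of a Sylow $p$-subgroup.
\end{notation*}

\section{Generators, orbits and small modules}\label{sec2}

We use the following elementary facts constantly, usually without comment.

\begin{lemma}\label{basic}
Let $V$ be a module in characteristic $p$ for a finite group $G$, and let $x\in G$ have order $p$.
\begin{enumerate}
\item $k(V)=\dim([V,x]\cap C_V(x))=\dim V/([V,x]+C_V(x))$. So $k$ cannot increase on passing to a submodule or a quotient.
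\item $\sum_i\dim[U_i,x]\leq\dim[V,x]\leq(p-1)k(V)$, where the $U_i$ are the factors of any $x$-invariant series of $V$.
\item If $H$ lies in a subgroup generated by $\alpha$ conjugates of $x$, then $\dim[V,H]\leq\alpha\dim[V,x]$.
\item If $G$ is perfect and $V$ has just one non-trivial composition factor, then this factor is $[V,G]/C_{[V,G]}(G)$.
\item If $W$ is an irreducible $\FF_pG$-module, then $W\otimes\KK$ is the direct sum of the $\ell$ distinct Galois conjugates of an irreducible module $Y$. The kernels of $W$ and $Y$ agree, and $k(W)=\ell k(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the Jordan form, and (iii) from $[V,\gen{x_1,\dots,x_\alpha}]=\sum[V,x_i]$. In (iv), the displayed module has no non-zero trivial submodule or quotient. Part (v) is standard.
\end{proof}

Whenever $W$ is irreducible over $\FF_p$, the symbols $Y$ and $\ell$ have the meaning given in (v).

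The next statement is the known classification of groups with a strongly $p$-embedded subgroup; see \cite[Theorem 7.6.1]{GLS} and, for this form, \cite[Proposition 2.15]{vB}.

\begin{proposition}\label{list}
If $X=O^{p'}(X)$ has a strongly $p$-embedded subgroup and $m_p(X)\geq2$, then $X/O_{p'}(X)$ appears in Table~\ref{tab}.
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
group & $p$ & $p$-rank & $\alpha$ & least faithful transitive degree\\ \hline
$\PSL_2(p^n)$, $n\geq2$, $p^n\neq9$ & any & $n$ & $3$ & $p^n+1$\\
$\PSU_3(p^n)$, $p^n>2$ & any & $2n/(2,p)$ & $3$ & $p^{3n}+1$ ($50$ if $p^n=5$)\\
$\Sz(2^n)$, $n\geq3$ odd & $2$ & $n$ & $5$ & $4^n+1$\\
$\Ree(3^n)$, $n\geq3$ odd & $3$ & $2n$ & $5$ & $27^n+1$\\
$\Ree(3)$ & $3$ & $2$ & $3$ & $9$\\
$\Alt(2p)$ & odd & $2$ & $3$ & $2p$\\
$\PSL_3(4)$ & $3$ & $2$ & $3$ & $21$\\
$\mathrm{M}_{11}$ & $3$ & $2$ & $2$ & $11$\\
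$\Sz(32){:}5$ & $5$ & $2$ & $5$ & $1025$\\
${}^2\mathrm{F}_4(2)'$ & $5$ & $2$ & $3$ & $1600$\\
$\mathrm{McL}$ & $5$ & $2$ & $2$ & $275$\\
$\mathrm{Fi}_{22}$ & $5$ & $2$ & $2$ & $3510$\\
$\mathrm{J}_4$ & $11$ & $2$ & $2$ & $173067389$\\ \hline
\end{tabular}
\medskip
\caption{The possibilities for $X/O_{p'}(X)$. Ranks are from \cite{GLS}, degrees are from \cite{Atlas,KL,Vas}, and $\alpha$ is explained in Lemma~\ref{gen}.}\label{tab}
\end{table}

\begin{notation}
If $\wt G:=G/O_{p'}(G)$ is in Table~\ref{tab}, we put $G_0:=O^{p'}(O^p(G))$.
\end{notation}

Thus $G_0$ is the unique smallest normal subgroup of $G$ not contained in $O_{p'}(G)$. It is perfect, it covers the socle of $\wt G$, and its proper normal subgroups are $p'$-groups. The group $\wt G$ is simple unless it is $\Ree(3)$ or $\Sz(32){:}5$, when the socle has index $p$.

We also recall the relevant Schur multipliers \cite[Section 6.1]{GLS}. A perfect central $p'$-extension of $\PSL_2(p^n)$, $\PSU_3(p^n)$ or $\Alt(2p)$ is a quotient of $\SL_2(p^n)$, $\SU_3(p^n)$ or $2{\cdot}\Alt(2p)$ respectively. Its center is a $2$-group for $\PSL_3(4)$, and is trivial for $\Sz(2^n)$, $\Ree(3^n)'$ and $\mathrm M_{11}$.

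\begin{lemma}\label{gen}
Let $x$ have order $p$ in a group from Table~\ref{tab}. Then some $\alpha$ conjugates of $x$ generate a subgroup containing the socle.
\end{lemma}

\begin{proof}
For socles $\PSL_2(q)$, $\PSL_3(4)$ and $\PSU_3(q)$ this is \cite[Lemmas 3.1--3.3]{GS}, and for the other Suzuki and Ree socles it is \cite[Theorem 5.1]{GS}. For the sporadic groups it is \cite[Theorem 3.1]{DPZ}. In ${}^2\mathrm F_4(2)'$, the element $x$ lies in a maximal subgroup $\PSL_2(25)$, which two conjugates of $x$ generate by Dickson's theorem.

In $\Alt(2p)$, two conjugates of $x$ generate a Sylow $p$-subgroup $S$. As $S$ contains a $p$-cycle, Jordan's theorem shows that a proper subgroup containing $S$ is not primitive. It therefore preserves the partition into $S$-orbits. Now take a third conjugate which does not preserve this partition.
\end{proof}

\begin{lemma}\label{perm}
Let a group $H$ of $p$-rank $m$ from Table~\ref{tab} act faithfully and primitively on $\Omega$. Suppose that an element of order $p$ has exactly $c\leq m$ cycles of length $p$. Then either
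\begin{enumerate}
\item $H\cong\Alt(2p)$ and $|\Omega|=2p$;
\item $p=2$, $m\leq3$ and $c=2$; or
\item $H\cong\Ree(3)$, $|\Omega|=9$ and $c=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The socle is transitive, so Lemma~\ref{gen} gives $|\Omega|\leq1+\alpha c(p-1)$. By Table~\ref{tab}, $H$ is $\PSL_2(4)$ or $\PSL_2(8)$ with $p=2$, or $\Ree(3)$, or $\Alt(2p)$. If $p=2$, then $H$ consists of even permutations and (ii) holds. For $\Ree(3)$ we have $|\Omega|\leq1+6c\leq13$, which gives (iii). For $\Alt(2p)$ with $p\geq5$ we have $|\Omega|\leq6p-5<\binom{2p}{2}$, so $|\Omega|=2p$ by \cite[Theorem 5.2A]{DM}. For $\Alt(6)\cong\PSL_2(9)$ the only other degree at most $13$ is $10$, and there $c=3$.
\end{proof}

Finally we quote some facts about small modules. Part (i) is Dickson's theorem, and (ii)--(iv) are read from \cite{HM,JLPW}. Parts (v) and (vi) come from the same tables for small $p$, and otherwise from \cite[Theorem 7]{Jam} and \cite[Main Theorem]{KT} respectively.

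\begin{lemma}\label{small}
\begin{enumerate}
\item A non-abelian composition factor of a finite subgroup of $\GL_2(\KK)$ is $\Alt(5)$ or $\PSL_2(p^a)$.
\item For $p$ as in Table~\ref{tab}, a non-trivial irreducible module in characteristic $p$ for a quasisimple cover of $\Sz(32)$, ${}^2\mathrm F_4(2)'$, $\mathrm{McL}$, $\mathrm{Fi}_{22}$ or $\mathrm J_4$ has dimension at least $124$, $26$, $21$, $78$ or $251$ respectively.
\item The non-trivial irreducible $\FF_3\mathrm M_{11}$-modules of dimension at most $8$ are the code and cocode modules.
\item If a quasisimple cover of $\PSL_3(4)$ has a faithful irreducible $\FF_3$-module of dimension at most $12$, then the group and dimension are $(2{\cdot}\PSL_3(4),6)$ or $(4{\cdot}\PSL_3(4),8)$.
\item For $p\geq5$, the natural module is the only non-trivial irreducible $\FF_p\Alt(2p)$-module of dimension at most $6(p-1)$.
\item For $p\geq5$, a faithful irreducible module in characteristic $p$ for $2{\cdot}\Alt(2p)$ has dimension at least $2^{p-2}$. If $p=5$ and the dimension is at most $12$, then it is $8$.
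\end{enumerate}
\end{lemma}

\section{Normal $p'$-subgroups and the proof of Theorem~\ref{clifford}}\label{sec3}

In this section $r$ denotes a prime different from $p$.

\begin{lemma}\label{coprime}
Let an elementary abelian group $E$ of order $p^m$ act faithfully on an $\FF_r$-space $A$. Then $|A|\geq(p+1)^m$. If $E$ preserves a non-degenerate alternating form on $A$, then $|A|^{1/2}\geq\max(r,p-1)^m$.
\end{lemma}

\begin{proof}
The space $A$ is the direct sum of $C_A(E)$ and the subspaces $[C_A(D),E]$ with $|E:D|=p$. At least $m$ of the latter are non-zero, and each has order $1$ modulo $p$. An invariant form makes the summands orthogonal, hence non-degenerate. The order of each is then the square of a power of $r$ congruent to $\pm1$ modulo $p$.
\end{proof}

\begin{lemma}[Hall--Higman]\label{HH}
Let $Q$ be an $r$-group with cyclic center $Z$ and with $A=Q/Z$ elementary abelian. Let $x$ of order $p$ act on $Q$, trivially on $Z$ and non-trivially on $A$. Write $|[A,x]|=d^2$ and $|C_A(x)|=e^2$. If $N$ is an irreducible $\KK Q\gen x$-module on which $Z$ is faithful, then
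\[N|_{\gen x}\cong e(sJ_p\oplus J_c),\qquad\text{where } d=sp+c \text{ and } c\in\{1,p-1\}.\]
In particular, $\dim N=|A|^{1/2}\leq(p+1)k(N)$.
\end{lemma}

\begin{proof}
A faithful character of $Z$ lies under a unique irreducible $\KK Q$-module, of dimension $de$. Since $\gen x$ is a $p$-group, $N|_Q$ is this module. The preimages $Q_1$ of $[A,x]$ and $Q_2$ of $C_A(x)$ commute, so $N=N_1\otimes N_2$ with factors of dimensions $d$ and $e$. As $x$ centralizes $Q_2$, it acts on $N_1$ only.

The cosets of $Z$ in $Q_1$ span lines whose direct sum is $\End(N_1)$, and $x$ fixes just one of these lines. So $N_1\otimes N_1^*$ is the sum of $J_1$ and a free module. By \eqref{CG}, every block $J_c$ of $N_1$ with $c<p$ contributes a summand $J_1$. Hence there is exactly one such block, and $c^2\equiv d^2\equiv1\pmod p$. The last inequality follows because $s\geq1$ when $c=1$.
\end{proof}

The next lemma constructs the complements that we need directly.

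\begin{lemma}\label{split}
Let $p$ be odd. Suppose that $G$ acts faithfully on $Y_1\oplus\dots\oplus Y_{2p}$ and induces $\Alt(2p)$ on the set of summands, with kernel $K$. Suppose that some $y\in G$ of order $p$ permutes $p$ summands cyclically and centralizes the others. Then $K$ has a complement in $G$.
\end{lemma}

\begin{proof}
Every $p$-cycle is induced by a conjugate of $y$. Take conjugates inducing $(1,\dots,p)$ and $(p,\dots,2p-1)$, and use them to identify $Y_1,\dots,Y_{2p-1}$ with one another. As they have order $p$, both become block permutation matrices. They generate a group $H\cong\Alt(2p-1)$, since it is primitive and their commutator is a $3$-cycle.

Let $a\in H$ induce $(1,2,3)$, and let $g$ be a conjugate of $y$ which centralizes $Y_1\oplus Y_2$ and maps $Y_3$ to $Y_{2p}$. Then $b=gag^{-1}$ has order $3$, induces $(1,2,2p)$, agrees with $a$ on $Y_1$ and centralizes $Y_3,\dots,Y_{2p-1}$. If we use $b$ to identify $Y_{2p}$ with $Y_2$, then $b$ also becomes a block permutation matrix. So $\gen{H,b}\cong\Alt(2p)$ is a complement.
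\end{proof}

\begin{hypothesis}\label{hyp}
$G$, $R$, $W$ and $x$ are as in Theorem~\ref{clifford}, and $m=m_p(G)$. Thus $R\leq G_0$, the irreducible $\KK G$-module $Y$ is faithful, and $\ell k(Y)\leq m$.
\end{hypothesis}

Theorem~\ref{clifford} is the union of the next two propositions.

\begin{proposition}
If Hypothesis~\ref{hyp} holds and $Y$ is imprimitive, then $R$ has a complement in $G$, and either $\wt G\cong\Alt(2p)$ or $G$ and $W$ are as in Example~\ref{ex}.
\end{proposition}

\begin{proof}
Write $Y=\bigoplus_{i\in\Omega}Y_i$, where $|\Omega|>1$ and $G$ acts primitively on $\Omega$ with kernel $K$. Let $x$ have $c$ cycles of length $p$ on $\Omega$. Each cycle yields $\dim Y_i$ blocks $J_p$, so
\begin{equation}\label{cycles}
c\,\ell\dim Y_i\leq m.
\end{equation}

Suppose that $G_0\leq K$. Then $\wt G$ is $\Ree(3)$ or $\Sz(32){:}5$, we have $|\Omega|=p>2=m$, and the kernel of $G_0$ on each $Y_i$ is a $p'$-group. If $x\in G_0$, then $k(Y)\geq p$. If $x\notin G_0$, then $\dim Y_i\leq2$ by \eqref{cycles}, against Lemma~\ref{small}(i). Hence $K\leq R$.

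Suppose that $K<R$. Since $R$ is solvable, $G/K$ is of affine type. So $\Omega$ is an $\FF_r$-space $A$ on which a Sylow $p$-subgroup containing $x$ acts faithfully and linearly. Lemma~\ref{coprime} gives $|A|\geq(p+1)^m$ and $|A:C_A(x)|\geq p+1$. Then
\[c=(|A|-|C_A(x)|)/p\geq|A|/(p+1)\geq(p+1)^{m-1}>m,\]
a contradiction. So $K=R$, and Lemma~\ref{perm} applies.

Assume case (i) of that lemma. If $\dim Y_i=1$, then any element of order $p$ inducing a $p$-cycle will serve as $y$ in Lemma~\ref{split}. Otherwise $\dim Y_i=2$ and $c=1$. The summands moved by $x$ then account for both of its non-trivial blocks, so we may take $y=x$. Either way $R$ has a complement.

In cases (ii) and (iii), \eqref{cycles} gives $\ell=\dim Y_i=1$. Let $\lambda_i$ be the character of $R$ on $Y_i$. These characters are not all equal, as $R$ is non-central, so they are distinct by primitivity. Since $\ell=1$, the map $\lambda\mapsto\lambda^p$ permutes them, and it commutes with $G$. A non-regular primitive group has trivial centralizer in $\Sym(\Omega)$, so $\lambda_i^p=\lambda_i$ for all $i$. Thus $p\neq2$ and (iii) holds. The lines $Y_i$ are defined over $\FF_3$, and $G$ has determinant $1$ because it is generated by $3$-elements. So $G\leq\Gamma$. Finally $O_2(\Gamma)$ is the Steinberg module for $\SL_2(8)$, which is irreducible, and hence $G=\Gamma$.
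\end{proof}

\begin{proposition}
If Hypothesis~\ref{hyp} holds and $Y$ is primitive, then $p=3$, $\wt G\cong\Alt(6)$ and $R\not\leq\Phi(G)$.
\end{proposition}

\begin{proof}
Every abelian normal subgroup of $G$ is cyclic and central. Since $C_R(F(R))\leq F(R)$, the group $F(R)$ is non-central. Choose $Q\leq F(R)$ minimal among the non-central normal subgroups of $G$. Then $Q$ is a non-abelian $r$-group, $Z=Z(Q)$ is cyclic and central in $G$, and $A=Q/Z$ is a chief factor. Commutation gives $A$ a non-degenerate $G$-invariant alternating form. If $G_0$ centralized $A$, then, being perfect, it would centralize its non-abelian subgroup $Q$. So $C_G(A)\leq R$ and $Q=[Q,G]$.

Lemma~\ref{coprime}, and Lemma~\ref{HH} applied to an irreducible $Q\gen x$-submodule of $Y$, give
\[\max(r,p-1)^m\leq|A|^{1/2}\leq(p+1)m/\ell.\]
As $m\geq2$, this forces $p=3$, $r=2$, $m\leq4$ and $|A|\leq2^8$. If $m>2$, then $\wt G$ is $\PSL_2(27)$, $\PSL_2(81)$ or $\PSU_3(9)$. This is impossible, since none of $13$, $41$, $73$ divides $|\Sp_8(2)|$. Hence $m=2$, and either $|A|=2^4$, or $|A|=2^6$ and $\ell=1$.

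When $\ell=1$, the character of $Z$ takes values in $\FF_3$. Then $|Z|=2$ and squaring gives an invariant quadratic form on $A$. So $\wt G$ is a section of $\Sp_4(2)\cong\Sym(6)$, of $\mathrm O_6^+(2)\cong\Sym(8)$, or of $\mathrm O_6^-(2)$, which has order $2^7\cdot3^4\cdot5$. By Table~\ref{tab}, $\wt G\cong\Alt(6)$.

Assume that $R\leq\Phi(G)$. Then $R$ is nilpotent and so centralizes $A$. Since $\Alt(6)$ has no irreducible $\FF_2$-module of dimension $6$, we have $|A|=2^4$. Also $|\mathrm O_4^{\pm}(2)|<|\Alt(6)|$, so $\ell\geq2$. Thus $k(Y)=1$ and $\dim[Y,x]\leq2$. By Lemma~\ref{HH}, $x$ acts on each $Q\gen x$-composition factor of $Y$ as $2J_2$ or $J_3\oplus J_1$. Therefore $\dim Y=4$.

The kernel of $G$ on the $6$-dimensional module $\Lambda^2Y$ is $Q'=\gen{-1}$. So the abelian group $Q/Q'$ has a non-trivial weight on $\Lambda^2Y$, and $G$ does not fix this weight because $Q=[Q,G]$. Every maximal subgroup of $G$ contains $R$ and hence has index at least $6$. It follows that $\Lambda^2Y$ is a sum of six lines on which $G$ induces $\Alt(6)$ with kernel $R$. By Lemma~\ref{split}, $R/Q'$ has a complement in $G/Q'$. This contradicts $R\leq\Phi(G)$.
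\end{proof}

\section{Reducing Theorem~\ref{main} to groups of Lie type}\label{sec4}

Let $X$, $V$, $x$ and $m$ be as in Theorem~\ref{main}. Put $R=O_{p'}(X)$, let $S$ be a Sylow $p$-subgroup containing $x$, and put $S_0=S\cap X_0$. By a \emph{supplement} we mean a subgroup $H\geq S$ with $X=HR$. If $H$ is a supplement, then so is $G=H_0S$, and $O_{p'}(G)\leq G_0=H_0$.

\begin{lemma}\label{minsup}
If $L$ is a minimal supplement, then $L\cap R\leq Z(L)\cap L_0$. In particular $L_0$ is quasisimple.
\end{lemma}

\begin{proof}
Minimality gives $L=L_0S$, so $L\cap R\leq L_0$. A maximal subgroup of $L$ not containing $L\cap R$ would be conjugate to a supplement. So $L\cap R\leq\Phi(L)$, and this group is nilpotent.

Let $U$ be a composition factor of $V|_L$. If $L_0$ acts non-trivially on $U$, then Theorem~\ref{clifford} shows that the image of $L\cap R$ in $L/C_L(U)$ is central. So in every case the $p'$-group $[L\cap R,L]$ centralizes $U$. As $V$ is faithful, $[L\cap R,L]=1$.
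\end{proof}

\begin{lemma}\label{central}
If $\wt X\cong\Ree(3)$, then $X_0$ centralizes $R/O_2(R)$. If $\wt X$ is neither $\Ree(3)$ nor $\Alt(2p)$, then $X_0$ centralizes $R$; if in addition $\wt X$ is simple, then $X$ is quasisimple.
\end{lemma}

\begin{proof}
Assume that $\wt X\not\cong\Alt(2p)$, and let $Q$ be an $S$-invariant Sylow $r$-subgroup of $R$. By the Frattini argument, $N_X(Q)$ contains a minimal supplement $L$. Put $G=(QL)_0S$. Then $O_{p'}(G)\leq Q(L\cap R)$ is solvable.

By coprime action, $P=[Q,S_0]$ satisfies $P=[P,S_0]\leq O_{p'}(G)$. If $P\neq1$, then $P$ acts non-trivially on a composition factor $U$ of $V|_G$, and its image in $G/C_G(U)$ is non-central. Theorem~\ref{clifford} then gives $\wt X\cong\Ree(3)$ and $r=2$.

Hence $R=C_R(S_0)$, except that for $\Ree(3)$ we only get $R=C_R(S_0)Q$ with $Q$ an $S$-invariant $2$-group. In that case the normal subgroup $[R,S_0]=[Q,S_0]$ of $R$ lies in $O_2(R)$. The lemma follows, because $X_0=\gen{S_0^X}$, and $X=X_0$ when $\wt X$ is simple.
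\end{proof}

\begin{proposition}
The group $\wt X$ is not $\Sz(32){:}5$, ${}^2\mathrm F_4(2)'$, $\mathrm{McL}$, $\mathrm{Fi}_{22}$ or $\mathrm J_4$. If it is $\mathrm M_{11}$ or $\PSL_3(4)$, then case \textup{(iv)}, \textup{(v)} or \textup{(vi)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
Let $L$ be a minimal supplement. By Lemmas~\ref{gen} and~\ref{minsup}, $\dim[V,L_0]\leq2\alpha(p-1)$. For the first five groups this bound is $40$, $24$, $16$, $16$, $40$, against Lemma~\ref{small}(ii). In the other two cases $X=L$ is quasisimple by Lemma~\ref{central}. For $\mathrm M_{11}$ the bound is $8$, and Lemma~\ref{small}(iii) gives (iv).

For $\PSL_3(4)$ the bound is $12$. This group has one class of elements of order $3$, so $x$ acts non-trivially on some $C\leq X$ of order $7$. Then $x$ permutes freely the non-trivial weights of $C$ on $V\otimes\KK$, and so $\dim[V,C]\leq3k(V)\leq6$. As $3$ has order $6$ modulo $7$, $W$ is the only non-trivial composition factor. Thus $X$ is faithful on $W$, and Lemma~\ref{small}(iv) applies. Since $Z(X)\neq1$, coprime action gives $W=[V,Z(X)]=[V,X]$.
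\end{proof}

\begin{proposition}
If $\wt X\cong\Alt(2p)$, then case \textup{(vii)} and the final assertions of Theorem~\ref{main} hold for every minimal supplement $L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{minsup}, $L\cong\Alt(2p)$ or $2{\cdot}\Alt(2p)$. For $p=3$ these groups are $\PSL_2(9)$ and $\SL_2(9)$, and Proposition~\ref{sl2} below describes the composition factors. So let $p\geq5$.

Suppose that $L\cong\Alt(2p)$. Then $\dim[V,L]\leq6(p-1)$, so every non-trivial composition factor $N$ is natural by Lemma~\ref{small}(v). If $x$ is not a $p$-cycle, it acts on the permutation module as $2J_p$, and so $\dim[N,x]\geq2p-4>p-1$. Since $\dim[V,x]\leq2(p-1)$, there is then only one such factor.

Suppose that $Z(L)=\gen z$ has order $2$, and write $V=U\oplus C_V(z)$ with $U=[V,z]$. We claim that
\[p=5,\qquad k(U)=2,\qquad\dim U\leq12.\]
The claim finishes the proof. Indeed it shows that $x$, and hence $L$, centralizes $C_V(z)$, while $U$ is irreducible of dimension $8$ by Lemma~\ref{small}(vi).

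Assume that $x$ maps to a $p$-cycle. The preimage $2{\cdot}\Alt(p)$ of the alternating group on its fixed points centralizes $x$. It therefore acts on the non-zero space $[U,x]\cap C_U(x)$, with $z$ acting as $-1$. Lemma~\ref{small}(i) gives $p=5$ and $k(U)=2$. Now let $H\cong\SL_2(5)$ be the preimage of the alternating group on the points moved by $x$. Each indecomposable summand of $(U\otimes\KK)|_H$ has even dimension, because $z$ has determinant $1$ on it. By the Green correspondence for the Sylow subgroup $\gen x$ of $H$, the summand has at most one Jordan block of size less than $5$ \cite[Sections 6 and 10]{Alp}. So a summand with a block $J_1$ has only one, and also has a block $J_5$. Thus $\dim U\leq6k(U)=12$.

Assume finally that $x$ maps to $(1,\dots,p)(p+1,\dots,2p)$. The lifts of the $p$ transpositions $(i,p+i)$ to a double cover of $\Sym(2p)$ anticommute. Their products of even length form an extraspecial group $Q\leq L$ of order $2^p$, and $x$ acts without non-trivial fixed points on $Q/\gen z$. By Lemma~\ref{HH}, each $Q\gen x$-composition factor of $U\otimes\KK$ has dimension $d=2^{(p-1)/2}$ and has $\lceil d/p\rceil\leq d/4$ Jordan blocks in all. With Lemma~\ref{small}(vi), this gives
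\[\tfrac34\cdot2^{p-2}\leq\tfrac34\dim U\leq\dim[U,x]\leq(p-1)k(U)\leq2(p-1),\]
and the claim follows.
\end{proof}

By Lemma~\ref{central}, there remain the cases in which $X$ is a quotient of $\SL_2(p^m)$ or $\SU_3(p^n)$, or is a Suzuki group, or has $\wt X\cong\Ree(3^n)$. In each we use Steinberg's tensor product theorem \cite[Section 2.8]{GLS}, with $\sigma$ now denoting the Frobenius map.

\section{The groups $\SL_2(p^m)$}\label{sec5}

\begin{proposition}\label{sl2}
Let $x\in\SL_2(p^m)$ have order $p$, and let $W$ be a non-trivial irreducible $\FF_p\SL_2(p^m)$-module with $k(W)\leq m$. Then $W$ is listed in Theorem~\ref{main}\textup{(i)}.
\end{proposition}

\begin{proof}
Over $\KK$ we have $Y=\bigotimes_{i\in\mathbb Z/m}V_{a_i}^{\sigma^i}$ for a unique sequence $(a_i)$ with $0\leq a_i<p$, and $x$ acts on $V_a$ as $J_{a+1}$. Twisting by $\sigma$ shifts the sequence, so $\ell$ is its least period. Put $r=m/\ell$, and let $t$ be the number of non-zero $a_i$. Then $r$ divides $t$, and $k(Y)\leq r$.

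If $t=1$, we have (a). If $t=2$, then $x$ acts as $J_d\otimes J_e$ with $d,e\geq2$, and we apply \eqref{CG}. For $r=1$ we get $d=e=2<p$, which is (b). For $r=2$ we have $d=e$, and we get $d=2$ or $d=3<p$. These are (c) and (f).

If $t\geq3$, then $r\geq k(Y)\geq k(J_2^{\otimes t})\geq t$ by Lemma~\ref{tensor}(iii). So equality holds throughout, and $x$ acts as $J_d^{\otimes t}$ for some $d$. If $d\geq3$, then Lemma~\ref{tensor}(i) and (ii) give $k(Y)\geq2^{t-1}>t$. So $d=2$, and Lemma~\ref{tensor}(iii) gives (d) or (e). In every case $\dim W=\ell\dim Y$.
\end{proof}

\section{The groups $\SU_3(p^n)$}

Put $q=p^n>2$. An element $x$ of order $p$ in $\SU_3(q)$ is a transvection if it is $p$-central. Otherwise $p$ is odd and $x$ is \emph{regular}, acting on $M$ as $J_3$. We regard $M$ as a module for $\SL_3(\KK)$. For $0\leq a,b<p$, let $M_{a,b}$ be the irreducible module of highest weight $a\omega_1+b\omega_2$. Thus $M_{a,b}^*\cong M_{b,a}$ and $M_{a,0}\cong\Sym^a(M)$, and $M_{1,1}$ is the non-trivial composition factor of $M\otimes M^*$.

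\begin{lemma}\label{sl3}
Let $x\in\SL_3(\KK)$ have order $p$, and let $N=M_{a,b}$ with $a\geq b$ and $a\geq1$.
\begin{enumerate}
\item If $a>b$ and $k(N)=1$, then $N=M$, or $x$ is regular, $p\geq5$ and $N=\Sym^2(M)$.
\item If $a=b$, then $k(N)\geq2$, with equality only if $a=1$ and $x$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_1,\alpha_2$ be the simple roots, $e_1,e_2,f_1,f_2$ the Chevalley generators of the Lie algebra, and $v$ a vector of highest weight $\lambda$. Write $N_{i,j}$ for the weight space of $\lambda-i\alpha_1-j\alpha_2$, and call $N^j=\bigoplus_iN_{i,j}$ the $j$th \emph{row}, for $0\leq j\leq a+b$. Since $e_2$ commutes with $f_1$, the vector $e_2^jf_1^if_2^jv$ is a non-zero multiple of $f_1^iv\neq0$ whenever $i\leq a$ and $j\leq b$. Hence
\begin{equation}\label{nonzero}
f_1N_{i,j}\neq0\qquad\text{for }0\leq i<a\text{ and }0\leq j\leq b.
\end{equation}

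Suppose that $x$ is a transvection, say $x=x_{-\alpha_1}(1)$. It preserves every row, and by \eqref{nonzero} it is non-trivial on $N^0,\dots,N^b$. If $b\geq1$, it is also non-trivial on $N^{a+b}$, which contains the lowest weight $-b\omega_1-a\omega_2$. Then $k(N)\geq3$. If $b=0$, then $x$ acts as $\Sym^a(J_2\oplus J_1)=J_1\oplus\dots\oplus J_{a+1}$, and $k(N)=a$.

Suppose now that $x$ is regular, say $x=x_{-\alpha_1}(1)x_{-\alpha_2}(1)$. The weight spaces with $i+j\in\{s,s+1\}$ form a subquotient for $\gen x$ on which $x-1$ has square zero and acts as $f_1+f_2$. So $k(N)$ is at least the rank of this map. Choose vectors $w_j\in N_{s-j,j}$ with $f_1w_j\neq0$ wherever possible. Their images under $f_1+f_2$ are independent, as one sees by considering the least $j$ in a relation. Therefore
\begin{equation}\label{rank}
k(N)\geq|\{j: f_1N_{s-j,j}\neq0\}|\qquad\text{for every }s.
\end{equation}
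Taking $s=\min(a-1,b)$ and using \eqref{nonzero}, we obtain $k(N)\geq\min(a,b+1)$. This settles the cases $a>b\geq1$ and $a=b\geq3$.

Let $b=0$, and let $u_1,u_2,u_3$ be the standard basis of $M$. If $a\geq3$, then $f_1$ annihilates neither $u_1^{a-2}u_2^2$ nor $u_1^{a-1}u_3$, so \eqref{rank} with $s=2$ gives $k(N)\geq2$. If $a=2$, then $x$ acts as $2J_3$ for $p=3$ and as $J_5\oplus J_1$ for $p\geq5$, by \eqref{CG} and $\Lambda^2J_3\cong J_3$.

Let $a=b=1$. For $p\geq5$, $x$ acts as $J_5\oplus J_3$. For $p=3$, we obtain $N$ from $M\otimes M^*\cong3J_3$ by removing two trivial factors, so $\dim[N,x]\geq4$. In both cases $k(N)\geq2$.

Finally let $a=b=2$. If $p\geq7$, then $\lambda$ lies in the lowest alcove and, as in characteristic zero,
\[\Sym^2(M)\otimes\Sym^2(M^*)\cong N\oplus(M\otimes M^*).\]
So $k(N)=6-2=4$ by \eqref{CG}. If $p\leq5$, note that the five rows are the factors of an $x$-invariant series, on which $x$ acts as $x_{-\alpha_1}(1)$. We have $\dim[N^j,x]\geq2$ for $j\leq2$ by \eqref{nonzero}, and $N^{4-j}$ is dual to $N^j$. So $\dim[N,x]\geq10>2(p-1)$, and $k(N)\geq3$.
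\end{proof}

\begin{proposition}\label{su3}
Let $x\in\SU_3(q)$ have order $p$, and let $W$ be a non-trivial irreducible $\FF_p\SU_3(q)$-module with $k(W)\leq m_p(\SU_3(q))$. Then $p$ is odd, $k(W)=2n$, and $W$ and $x$ are as in one of \textup{(a)--(d)} of Theorem~\ref{main}\textup{(ii)}.
\end{proposition}

\begin{proof}
We have $Y=\bigotimes_{i=0}^{n-1}N_i^{\sigma^i}$ for unique modules $N_i$ of the form $M_{a,b}$. On $\SU_3(q)$, twisting by $\sigma^n$ is the same as taking duals. Put $N_{i+n}=N_i^*$, so that $\ell$ is the least period of the sequence $(N_i)_{i\in\mathbb Z/2n}$. Put $r=2n/\ell$, and let $t$ be the number of non-trivial $N_i$ with $0\leq i<n$. Then $r$ divides $2t$. Also $k(Y)\leq r$, and $k(Y)\leq r/2$ if $p=2$.

If $r$ is odd, then $r$ divides $t$, and Lemma~\ref{tensor}(i) and (ii) give $2^{t-1}\leq k(Y)\leq r$. Hence $t=r=k(Y)=1$. The non-trivial factor is not self-dual, since $n$ is not a period. Lemma~\ref{sl3}(i) gives (a) or (d).

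If $r$ is even, then $\ell$ divides $n$, so every $N_i$ is self-dual. Each non-trivial $N_i$ has dimension at least $6$ and has $k(N_i)\geq2$ by Lemma~\ref{sl3}(ii). Now Lemma~\ref{tensor}(i) and (ii) give $2\cdot3^{t-1}\leq k(Y)\leq r\leq2t$. Hence $t=1$ and $r=k(Y)=2$, and Lemma~\ref{sl3}(ii) gives (b) or (c).

In both cases $k(Y)=r$, so $p$ is odd and $k(W)=2n$.
\end{proof}

Together with Lemma~\ref{basic}(iv), the next result completes case (ii) of Theorem~\ref{main}.

\begin{proposition}
Let $p$ be odd and let $x\in\SU_3(q)$ have order $p$. An $\FF_p\SU_3(q)$-module $V$ with $k(V)\leq2n$ has at most one non-trivial composition factor.
\end{proposition}

\begin{proof}
Suppose not. Passing to a subquotient, we may assume that $V$ has a non-trivial irreducible submodule $U$ and that $V/U$ has a non-trivial irreducible quotient $W$. By Proposition~\ref{su3}, $k(U)=k(W)=k(V)=2n$. Moreover
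\begin{equation}\label{super}
\dim[V,x]\geq\dim[U,x]+\dim[W,x].
\end{equation}
If $p=3$ and $x$ is regular, then each term on the right is at least $4n$ while the left side is at most $4n$. So we exclude this case, and extend scalars to $\KK$.

Let $T$ be a cyclic $p'$-subgroup normalizing $\gen x$, with $txt^{-1}=x^{\chi(t)}$ for $\chi\colon T\to\FF_p^\times$. Every $\KK T\gen x$-module is a direct sum of uniserial modules, each of which is a single Jordan block \cite[Section 6]{Alp}. If $T$ acts on the top of a block $J_d$ by the character $\tau$, then it acts on the bottom by $\tau\chi^{d-1}$. The natural maps
\[[U,x]\cap C_U(x)\longrightarrow[V,x]\cap C_V(x)\quad\text{and}\quad V/([V,x]+C_V(x))\longrightarrow W/([W,x]+C_W(x))\]
are respectively injective and surjective. All four spaces have dimension $2n$, so both maps are isomorphisms of $T$-modules. We may therefore match the non-trivial blocks of $V$ bijectively with those of $U$, preserving bottom characters, and with those of $W$, preserving top characters.

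We claim that, for a suitable $T$, a block $J_d$ matched with $J_{d'}$ in $U$ and $J_{d''}$ in $W$ has $2d=d'+d''$. Summing over the blocks then gives $2\dim[V,x]=\dim[U,x]+\dim[W,x]$, which contradicts \eqref{super}.

Suppose that $x$ is regular, so that $p\geq5$. The regular unipotent elements are conjugate under $\mathrm{GU}_3(q)$, so $x$ lies in a subgroup $\mathrm{SO}_3(p)\cong\mathrm{PGL}_2(p)$. Take $T$ to be a split torus of this subgroup normalizing $\gen x$. Then $\chi$ is an isomorphism. For $\mathrm{SO}_3(p)$, the modules $M$, $M\otimes M^*$ and $\Sym^2(M)$ and their twists are sums of irreducible modules of dimensions $2h+1$ with $h\leq2$. Each of these is one block, with bottom $\chi^h$ and top $\chi^{-h}$. Writing $d'=2h'+1$ and $d''=2h''+1$, we get $\chi^{d-1}=\chi^{h'+h''}$. Both exponents lie between $1$ and $p-1$, so they are equal. This is the claim.

Suppose that $x$ is a transvection. Then $U$ and $W$ are sums of twists of $M$, and $d'=d''=2$. Choose a basis of $M$ in which the form is antidiagonal and $x-1$ has its only non-zero entry in position $(1,3)$. Take
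\[T=\{\mathrm{diag}(t,t^{q-1},t^{-q}): t\in\FF_{q^2},\ t^{q+1}\in\FF_p^\times\},\]
so that $\chi(t)=t^{q+1}$ and $\chi$ is onto $\FF_p^\times$. The block $J_d$ has bottom $t^{p^i}$ and top $t^{-qp^j}$ for some $0\leq i,j<2n$. Thus $t^{p^i+qp^j}=\chi(t)^{d-1}$ on $T$. Restricting to $\ker\chi$, which is cyclic of order $q+1$, we get $p^i\equiv p^j\pmod{q+1}$, and so $i=j$. Then $\chi^{d-1}=\chi^{p^i}=\chi$. Hence $d=2$, as claimed.
\end{proof}

\section{The Suzuki and Ree groups}

For $\Sz(2^n)$ and $\Ree(3^n)$, Steinberg's theorem gives $Y=\bigotimes_{i\in\mathbb Z/n}N_i^{\sigma^i}$. The non-trivial $N_i$ have dimension $4$ for the Suzuki groups, and $7$ or $27$ for the Ree groups. If there are $t\geq1$ of them, then $n/\ell$ divides $t$, as in Section~\ref{sec5}.

An involution of $\Sz(2^n)$ acts on the $4$-dimensional module as $2J_2$ \cite{Suz}. So $k(Y)=2^{2t-1}>t$ and $k(W)>n$. Thus the Suzuki groups do not occur in Theorem~\ref{main}.

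\begin{lemma}\label{reemod}
Let $n\geq1$, let $x\in\Ree(3^n)$ have order $3$, and let $W$ be a non-trivial irreducible $\FF_3\Ree(3^n)$-module with $k(W)\leq2n$. Then $W$ is natural, $x$ is not $3$-central and $\dim[W,x]=4n$.
\end{lemma}

\begin{proof}
We have $k(Y)\leq2t$, so Lemma~\ref{gen} gives $7^t\leq\dim Y\leq20t$. Hence $t=1$, $\dim Y=7$, $\ell=n$ and $k(Y)\leq2$.

There are three classes of elements of order $3$ \cite{Ward}: the $3$-central elements, which are cubes, and two mutually inverse classes whose members centralize involutions. A subgroup $D\cong\Ree(3)$ meets the first class in $D'\cong\PSL_2(8)$, and meets the other two in field automorphisms of $D'$. So we may assume that $x\in D$. The least dimension of a non-trivial irreducible $\KK D'$-module is $7$ \cite{JLPW}, so $D'$ is irreducible on $Y$.

Suppose that $x\in D'$, and write $x=y^3$. Lemma~\ref{gen} for $D$ gives $\dim[Y,x]\geq7/3$. A Jordan block of $y$ of size $e$ contributes $\max(e-3,0)$ to this dimension, so $y$ has a block of size $6$ or $7$. That block splits into three non-trivial blocks of $x$, a contradiction.

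So $x$ is a field automorphism of $D'$, and it lies in a Frobenius subgroup $7{:}6$ of $D$. All six non-trivial characters of the subgroup of order $7$ occur in $Y$, and $x$ permutes them freely. Hence $x$ acts on $Y$ as $2J_3\oplus J_1$.
\end{proof}

\begin{proposition}
In the setting of Theorem~\ref{main}, if $\wt X\cong\Ree(3^n)$, then case \textup{(iii)} or \textup{(viii)} holds.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec4}. By Lemma~\ref{minsup}, a minimal supplement $L$ is isomorphic to $\Ree(3^n)$. Since $\dim[V,x]\leq4n$, Lemma~\ref{reemod} shows that $x$ is not $3$-central and that $V|_L$ has exactly one non-trivial composition factor, which is natural. If $n>1$, then $X=L$ by Lemma~\ref{central}, and (iii) holds.

Let $n=1$. Then $x\notin X_0$, so $X=\gen{x^X}$. The module $V$ has just one non-trivial composition factor for $L_0$, and hence just one for $X_0$. The latter is the $X$-module $N=[V,X_0]/C_{[V,X_0]}(X_0)$, and it involves the natural $L$-module. So $\dim[N,x]=4=\dim[V,x]$. Therefore $x$, and with it $X$, centralizes $V/[V,X_0]$ and $C_{[V,X_0]}(X_0)$. It follows that $W=N=[V,X]/C_{[V,X]}(X)$ and that $X$ is faithful on $W$. Also $X$ has determinant $1$ on $W$, as $X=O^{3'}(X)$.

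Put $G=X_0S$. It is irreducible on $W$, and $O_{3'}(G)=X_0\cap R$ is solvable by Lemma~\ref{central}. Suppose that $X_0\cap R$ is central in $G$. Then $X_0=L_0\cong\PSL_2(8)$ is absolutely irreducible on the $7$-dimensional module $W$. The group $R$ centralizes $X_0$, so it consists of scalars of determinant $1$. Thus $R=1$, and (iii) holds.

Otherwise Theorem~\ref{clifford} shows that $G$ and $W$ are as in Example~\ref{ex}. As $X$ normalizes $O_2(X_0)$, it permutes the nine coordinate lines, and it does so primitively. The normal $3'$-subgroup $R$ cannot be transitive, so it fixes every line. Hence $R$ consists of sign changes of determinant $1$, and $X=G$. Finally, coprime action gives $W=[V,R]=[V,X]$, so (viii) holds.
\end{proof}

Every group in Table~\ref{tab} has now been treated, and Theorem~\ref{main} is proved.

\appendix

\section{Counting blocks in tensor products}\label{app}

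For $d\leq e\leq p$ and $c=\min(d,p-e)$, we have \cite[Theorem 1]{Ren}
\begin{equation}\label{CG}
J_d\otimes J_e\cong(d-c)J_p\oplus\bigoplus_{i=1}^cJ_{e-d+2i-1}.
\end{equation}
So $J_d\otimes J_e$ has $d$ blocks. Exactly one of them is trivial if $d=e<p$, and none is trivial otherwise.

\begin{lemma}\label{tensor}
Let $A$ and $B$ be $\KK\gen x$-modules.
\begin{enumerate}
\item $k(A\otimes B)\geq k(A)\,k(J_2\otimes B)$.
\item If $\dim B\geq3$, then $k(J_2\otimes B)\geq2$. If $\dim B\geq5$ and $B$ has more than one block, then $k(J_2\otimes B)\geq3$.
\item If $t\geq3$, then $k(J_2^{\otimes t})\geq t$, with equality only if $t=3$ and $p\geq3$, or $t=4$ and $p\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $A$ has a submodule $k(A)J_2$. By \eqref{CG}, every block of $B$ contributes at least $1$ to $k(J_2\otimes B)$, and a block of size at least $3$ contributes $2$. This gives (ii).

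If $p=2$, then $k(J_2^{\otimes t})=2^{t-1}$. If $p=3$, then $J_2^{\otimes3}\cong J_2\oplus2J_3$ and $J_2^{\otimes4}\cong J_1\oplus5J_3$. If $p\geq5$, then $J_2^{\otimes3}\cong2J_2\oplus J_4$ and $J_2^{\otimes4}\cong2J_1\oplus3J_3\oplus J_5$. For $t\geq5$, part (i) and induction give $k(J_2^{\otimes t})\geq k(J_2^{\otimes(t-2)})\,k(J_2^{\otimes3})\geq3(t-2)>t$.
\end{proof}

\end{document}
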